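\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ds}{ds}

\newtheorem{theorem}{Theorem}[section]
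\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Twisting eigensystems of Drinfeld cusp forms at the optimal level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perkins twisted the eigensystem of a Drinfeld Hecke eigenform of level $\fm$ by a Dirichlet character of conductor $\fn$ by means of a projection operator. This gives an eigenform of level $\lcm(\fm,\fn^2)$, provided that the projection does not vanish.

We prove that every cuspidal eigenform has a non-zero twist, and we determine the least level in which twisting is always possible. The answer depends on the base $p$ digits of the character. In characteristic two, for coprime $\fm$ and $\fn$, it is $\fm\fn$ and not the classical $\fm\fn^2$.

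We also show that, for coprime $\fm$ and $\fn\neq1$, the projection operator is injective and sends cusp forms to double cusp forms. Finally, in answer to a question of Goss, we determine which rank one Drinfeld modules over $\FF_q(\theta)$ are modular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set-up}
Our notation follows \cite{Per}. Thus $q$ is a power of a prime $p$, $A=\FF_q[\theta]$, $K=\FF_q(\theta)$, $K_\infty=\FF_q((1/\theta))$, $\Ci$ is the completed algebraic closure of $K_\infty$, and $|a|=q^{\deg a}$. The set of monic polynomials is $A_+$, and $\sgn:K^\times\to\FF_q^\times$ is the leading coefficient. Gothic letters stand for elements of $A_+$, and $\fl,\fp,\fq$ are always prime. The sum of the base $p$ digits of an integer $r\geq0$ is $\ds(r)$.

\subsubsection{Characters}
For each prime $\fp$ fix an $\FF_q$-algebra map $\iota_\fp:A\to\Ci$ with kernel $\fp A$. Since $\Ci^\times$ has no $p$-torsion, a $\Ci$-valued Dirichlet character is a finite product
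\[ \chi=\prod_\fp\chi_\fp,\qquad \chi_\fp=\iota_\fp^{e_\fp},\qquad 0\leq e_\fp<|\fp|-1 . \]
Its \emph{conductor} is the product of the $\fp$ with $e_\fp\neq0$. Its restriction to $\FF_q^\times$ is $x\mapsto x^{s_\chi}$ for a class $s_\chi$ modulo $q-1$.

We call $\chi_\fp$ \emph{extremal} if every base $p$ digit of $e_\fp$ is $0$ or $p-1$. Another choice of $\iota_\fp$ permutes the digits cyclically, so this is a property of $\chi_\fp$. When $p=2$ it always holds.

\subsubsection{Drinfeld modular forms}
For a function $f$ on $\Ci\setminus K_\infty$ and $\gamma=\mat abcd\in\GL_2(K)$, put
\[ f|_k^m[\gamma](z)=(\det\gamma)^m(cz+d)^{-k}f(\gamma z),\qquad f|_k[\gamma]=f|_k^0[\gamma]. \]
Let $\Gamma=\GL_2(A)$. The subgroup $\Gamma_0(\fa)$ is defined by $c\equiv0$, the subgroup $\Gamma_1(\fa)$ by $c\equiv0$ and $d\equiv1$, and $\Gamma(\fa)$ by $\gamma\equiv1$, all modulo $\fa$. If the conductor of $\psi$ divides $\fa$, then $M_k^m(\fa,\psi)$ is the space of Drinfeld modular forms with $f|_k^m[\gamma]=\psi(d)f$ for $\gamma\in\Gamma_0(\fa)$. The subspace of cusp forms is $S_k^m(\fa,\psi)$. Weights are always positive.

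\subsubsection{Orders at the cusps}
Let $C$ be the Carlitz module and $u(z)=1/\exp_C(\widetilde\pi z)$ the usual parameter at infinity. Recall that $u(az)$ is a power series in $u$ of order $|a|$ for $a\in A_+$, and that $u(z+x)=u+O(u^2)$ for $x\in K$. We write $f=\sum_i a_i(f)u^i$.

If $\gamma\in\SL_2(A)$ has first column $(r,s)$, then the cusp $r/s$ of $\Gamma_1(\fa)$ has width $w=\fa/\gcd(\fa,s)$, and $f|_k[\gamma]$ is a power series in $u(z/w)$. The form $f$ is \emph{$i$-times cuspidal} for $\Gamma_1(\fa)$ if all these series have order at least $i$. For $i=2$ we say \emph{double cuspidal}.

\subsubsection{Hecke operators}
For $\fq\nmid\fa$, the Hecke operator on $M_k^m(\fa,\psi)$ is
\[ T_\fq f(z)=\sum_{|\beta|<|\fq|}f\Big(\frac{z+\beta}{\fq}\Big)+\psi(\fq)\fq^kf(\fq z). \]
We define $T_b$ for $b\in A_+$ prime to $\fa$ by complete multiplicativity. An \emph{eigenform} is a \emph{non-zero} form with $T_\fq f=\lambda_\fq(f)f$ for almost all $\fq$. The following is a form of Gekeler's computation \cite[(7.3)]{Gek}; see also \cite{Ar1}. The symbol $[X^i]$ extracts a coefficient.

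\begin{lemma}\label{coeff}
Let $f\in M_k^m(\fa,\psi)$ and $n\geq1$. If every prime factor $\fq$ of $b\in A_+$ satisfies $\fq\nmid\fa$ and $|\fq|>n$, then
\[ a_n(T_bf)=b\sum_{i\geq1}a_i(f)\,[X^{i-1}]\,C_b(X)^{n-1}. \]
In particular $a_1(T_\fq f)=\fq\,a_1(f)$ for all $\fq\nmid\fa$.
\end{lemma}
\begin{proof}
Put $U_bf(z)=\sum_{|\beta|<|b|}f((z+\beta)/b)$ and $T_\fq=U_\fq+U'_\fq$. On $A$-periodic functions we have $U_aU_b=U_{ab}$ and $U_\fq U'_\fq=0$, while $U_\fl$ commutes with $U'_\fq$ for $\fl\neq\fq$. So $T_bf-U_bf$ is a sum of series in the images of the $U'_\fq$ with $\fq\mid b$, and these have no term in $u^n$.

The functions $u_\beta=u((z+\beta)/b)$ are the reciprocals of the roots of $C_b(X)-1/u$. Logarithmic differentiation in $X$ gives
\[ \sum_{i\geq1}X^{i-1}\sum_\beta u_\beta^i=b\sum_{n\geq1}u^nC_b(X)^{n-1}, \]
which yields the stated value of $a_n(U_bf)$.
\end{proof}

\subsubsection{Some examples}\label{examples}
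1. For $s\geq1$, Petrov's form $f_s=\sum_{a\in A_+}a^{1+s(q-1)}u(az)$ is a cuspidal eigenform of level $1$, weight $2+s(q-1)$ and type $1$, with $\lambda_\fq=\fq$ \cite{Pet}. One writes $h=f_1$. The discriminant $\Delta$ is another cuspidal eigenform of level $1$.

2. If $E=\sum_{a\in A_+}au(az)$, then $E_\fp(z)=E(z)-\fp E(\fp z)=u+\cdots$ is an eigenform in $S_2^1(\fp,1)$, again with $\lambda_\fq=\fq$ \cite[\S1.1.5]{Per}.

3. If $\psi$ is a character modulo $\fp$ with $s_\psi\equiv-k$, there is an Eisenstein series $E_\psi^{(k)}\in M_k^0(\fp,\psi)$ whose constant term is non-zero \cite[Proposition 3.3]{Per}.

\subsection{Goss' Questions and Perkins' Twisting Theorem}
B\"ockle attached Galois characters to cuspidal eigenforms \cite{Bo1}, and later Hecke characters \cite{Bo2}. Goss \cite[Questions 1 and 2]{Gos} asked whether the eigensystems can be twisted by characters of finite order. He also asked whether rank one Drinfeld modules, and in particular the one given by $\theta-\theta\tau$, come from double cusp forms.

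For $\chi$ of conductor $\fn$, Perkins introduced a non-zero multiple of the operator
\begin{equation}\label{varpi}
\varpi_\chi f(z)=\sum_{\beta\in(A/\fn)^\times}\chi^{-1}(\beta)f(z+\beta/\fn).
\end{equation}
He proved that it maps $M_k^m(\fm,\psi)$ to $M_k^{m+s_\chi}(\lcm(\fm,\fn^2),\psi\chi^2)$, preserves cusp forms, and satisfies $T_\fq\varpi_\chi=\chi(\fq)\varpi_\chi T_\fq$ \cite[Propositions 2.3 and 2.7, Theorem 2.8]{Per}. This twists the eigensystem of $f$ whenever $\varpi_\chi f\neq0$, which he verified for certain forms with $A$-expansions.

The proviso is a real one. If $|\fp|\geq4$ and $\chi=\iota_\fp^{-1}$, then $\varpi_\chi^2=0$ by \cite[Proposition 2.5]{Per}, so $\varpi_\chi$ kills the eigenform $\varpi_\chi h$. Perkins left open whether $\varpi_\chi\Delta$ is double cuspidal, whether its level is exactly $\fn^2$, and in which least weight and level a double cusp form has eigenvalues $\fq^j\chi(\fq)$.

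\subsubsection{New Results}
As in \cite{Per} and in the classical theory, a twist has the same weight as the original form, and its character is multiplied by $\chi^2$.

\begin{definition}\label{twistdef}
Let $f\in S_k^m(\fm,\psi)$ be an eigenform. A \emph{twist of $f$ by $\chi$ of level $\fa$} is an eigenform $g\in S_k^{m'}(\fa,\psi\chi^2)$, of any type $m'$, with $\lambda_\fq(g)=\chi(\fq)\lambda_\fq(f)$ for almost all $\fq$.
\end{definition}

Let $\fn$ be the conductor of $\chi$, and let $\fm'$ be the largest divisor of $\fm$ prime to $\fn$. Put
\begin{equation}\label{level}
\fc(\fm,\chi)=\fm'\prod_{\fp\mid\fn}\fp^{n_\fp},\qquad
n_\fp=\begin{cases}1&\text{if $\fp\nmid\fm$ and $\chi_\fp$ is extremal,}\\ 2&\text{otherwise.}\end{cases}
\end{equation}
Our main result is the combination of Theorems \ref{existence} and \ref{optimal}.

\medskip
\noindent\emph{Let $\fa$ be a multiple of $\fm'$. Then every cuspidal eigenform of level $\fm$ has a twist by $\chi$ of level $\fa$ if and only if $\fc(\fm,\chi)$ divides $\fa$.}
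\medskip

Thus the non-vanishing hypothesis disappears, and $\lcm(\fm,\fn^2)$ is replaced by a divisor which is best possible at every prime of $\fn$. Classically, twisting a newform of level $M$ by a primitive character of coprime conductor $N$ gives a newform of level exactly $MN^2$ \cite{AL}. Here, for $p=2$ and $\gcd(\fm,\fn)=1$, level $\fm\fn$ always suffices.

Section \ref{projsec} returns to the operator \eqref{varpi}. For $\fn\neq1$ prime to $\fm$ we show that it is injective, that the level of a non-zero projection is always divisible by $\fn^2$, and that it strictly raises the order of cuspidality of cusp forms (Theorem \ref{projthm}). In particular $\varpi_\chi\Delta$ is double cuspidal of exact level $\fn^2$, and the twists of smaller level found above are not projections of $f$.

We then show that twisting by a finite order Galois character is impossible unless it is a Dirichlet character (Theorem \ref{converse}). It follows that the Drinfeld module $\theta+\beta\tau$ is modular if and only if $\sgn\beta=(-1)^{\deg\beta}$. In that case it comes from a double cusp form of weight two, the least possible weight (Corollary \ref{modular}).

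The lower bound on the level concerns twists in the sense of Definition \ref{twistdef}. We do not determine the least level of an individual eigensystem when its weight and character are allowed to vary.

\subsubsection{Methods and related work}
The passage to composition factors of the coefficients goes back to Ash and Stevens \cite{AS}. For Drinfeld cusp forms, B\"ockle, Gr\"af and Perkins \cite{BGP} proved the necessary exactness and applied it to the weight; we apply it to the level. Hattori \cite{Hat} has shown that eigensystems of finite $\fp$-slope and level $\fm\fp^r$ already occur in level $\fm\fp$.

Our lower bound rests on an estimate for the degree of the $a$-th Hecke operator as a function of the coefficients of $a$. This estimate has the same shape as de Vries' strong Ramanujan bound \cite{dV}, which concerns the degree in $\theta$ of traces. We combine it with a version of Buzzard's weight cycling, for which see \cite{EGH}.

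\section{Existence of twists}

\subsection{Harmonic cocycles}
Let $\cM=M_2(A)\cap\GL_2(K)$, and let $\cM(a)$ be the set of its elements with determinant in $\FF_q^\times a$. Throughout, $N\in A_+$ is non-constant and square-free. It is divisible by the primes of all levels and conductors in question, and by the finitely many primes at which an eigenform in question is not required to be an eigenvector. Let $\cM_N\subset\cM$ consist of the matrices with determinant prime to $N$. A \emph{module} is a finite dimensional $\Ci$-vector space with a right action of $\cM_N$. An \emph{$\cM$-module} has a right action of all of $\cM$.

A \emph{cocycle} with values in a module $W$ is an alternating function $\bc$ on the oriented edges of the Bruhat--Tits tree of $\GL_2(K_\infty)$ whose sum over the edges leaving any vertex is zero. Matrices act by $(\bc|M)(\ee)=\bc(M\ee)M$. Let $H(W)$ be the space of $\Gamma$-invariant cocycles, and put
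\[ t_a\bc=\sum_{M\in\Gamma\backslash\cM(a)}\bc|M . \]
Here $a\in A_+$ is prime to $N$, or arbitrary if $W$ is an $\cM$-module. Since $|\fq|=0$ in $\Ci$, the usual Hecke relations become $t_at_b=t_{ab}$. A system $\lambda=(\lambda(\fq))_{\fq\nmid N}$ \emph{occurs in $W$} if some non-zero $\bc\in H(W)$ has $t_\fq\bc=\lambda(\fq)\bc$ for all $\fq\nmid N$.

We recall the action of $\Gamma$ on the tree from \cite[II.1.6]{Ser}. Let $v_0$ be the standard vertex, let $v_j=\mat{\theta^j}001v_0$, and let $\ee_j$ run from $v_j$ to $v_{j+1}$. The half-line formed by the $\ee_j$, $j\geq0$, is a fundamental domain. The stabilizer of $\ee_j$ is $B_j=\{\mat *b0*\in\Gamma:\deg b\leq j\}$. The stabilizer $G_0=\GL_2(\FF_q)$ of $v_0$ is transitive on the edges leaving $v_0$. For $j\geq1$ the stabilizer of $v_j$ is $B_j$, which is transitive on the $q$ edges at $v_j$ other than $\ee_j$.

Define $\epsilon(\ee)$ to be $1$ on the $\ee_j$, to be $-1$ on their opposites, and to be $0$ elsewhere. Put
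\[ \cX_{i,j}=\{\mat xyzw\in M_2(A): x,w\in A_+,\ \deg y<\deg x=i,\ \deg z<\deg w=j\}. \]
Matrices of this kind also describe the Hecke action on modular symbols \cite{Ar2}.

\begin{lemma}\label{tree}
Let $W$ be a module.

(a) The map $\bc\mapsto\bc(\ee_0)$ identifies $H(W)$ with the space of $B_0$-fixed $w\in W$ such that $\sum_{g\in B_0\backslash G_0}wg=0$. The functor $H$ is exact.

(b) For $\bc\in H(W)$ there is $w'\in W$ with $\bc(\ee_0)=\sum_{b\in B_0}w'b$. For any such $w'$,
\begin{equation}\label{heckeformula}
(t_a\bc)(\ee_0)=\sum_{\substack{i\geq j\geq0\\ i+j=\deg a}}\ \sum_{g\in G_0}\epsilon\big(\mat{\theta^i}00{\theta^j}g\ee_0\big)\sum_{\substack{M\in\cX_{i,j}\\ \det M=a}}w'Mg .
\end{equation}
\end{lemma}
\begin{proof}
An invariant alternating function is given by vectors $\bc(\ee_j)\in W^{B_j}$. Harmonicity at $v_0$ is the condition in (a). At $v_j$, $j\geq1$, it reads
\[ \bc(\ee_j)=\sum_{b\in B_{j-1}\backslash B_j}\bc(\ee_{j-1})b, \]
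and so determines the remaining values. Hence $H(W)$ is the space of $G_0$-maps to $W$ from the Steinberg module $\Ci[B_0\backslash G_0]/(\text{constants})$. That module is projective, which proves (a).

In a projective $B_0$-module every fixed vector is a norm, so $w'$ exists. Then $\bc(\ee_j)=\sum_{b\in B_j}w'b$ for all $j$. Hence $\bc(\ee)=\sum_{\gamma\in\Gamma}\epsilon(\gamma\ee)w'\gamma$ for every edge, and
\[ (t_a\bc)(\ee_0)=\sum_{M'\in\cM(a)}\epsilon(M'\ee_0)\,w'M' . \]
Only those $M'$ contribute which send $v_0$ into the half-line. They are the $M'$ in $\mat{\theta^i}00{\theta^j}\GL_2(\FF_q[[1/\theta]])$ for some $i\geq j\geq0$ with $i+j=\deg a$. Each is uniquely $Mg$ with $g\in G_0$, $M\in\cX_{i,j}$ and $\det M=a$. Finally $\mat{\theta^i}00{\theta^j}^{-1}M$ is congruent to $1$ modulo $1/\theta$, so it fixes $g\ee_0$. This gives \eqref{heckeformula}.
\end{proof}

By exactness, \emph{a system occurs in a filtered module if and only if it occurs in one of the graded pieces}. We use this constantly.

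\subsubsection{Weights}
Let $P_n$ be the space of homogeneous polynomials of degree $n$ in $\Ci[X,Y]$, viewed as functions of a column vector. For $\zeta\in\Ci$ and $k\geq2$, let $V_{k,m}(\zeta)$ be the dual of $P_{k-2}$, made into an $\cM$-module by
\[ (vM)(P)=\sgn(\det M)^{1-m}\,v\big(P\circ M^{\mathrm{adj}}(\zeta)\big). \]
Here $M^{\mathrm{adj}}(\zeta)$ is the adjugate of $M$ with $\zeta$ substituted for $\theta$. Put $V_k(\zeta)=\bigoplus_{m\bmod q-1}V_{k,m}(\zeta)$. We omit $\zeta$ when $\zeta=\theta$.

To a cusp form $f$ of weight $k\geq2$ one attaches the cocycle
\[ \Res(f)(\ee)(P)=\Res_\ee P(z,1)f(z)\,dz . \]
Teitelbaum's theorem \cite[Theorem 16]{Tei} (see also \cite[Theorem 5.10]{Bo1}) says that, for $\fa\neq1$, this is an isomorphism from the cusp forms of weight $k$ for $\Gamma(\fa)$ onto the $\Gamma(\fa)$-invariant cocycles with values in $V_{k,m}$. A change of variable gives
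\begin{equation}\label{resequiv}
\Res(f)|M=\sgn(\det M)^{1-m}\Res(f|_k^{k-1}[M]).
\end{equation}

\begin{remark}\label{weightone}
It is known that there are no cusp forms of weight one; see \cite{Cor} for this circle of ideas. Indeed, if $f$ is one, then $z^if^p\,dz$ is exact for $0\leq i\leq p-2$. So $\Res(f^p)=0$ and $f=0$.
\end{remark}

The character $M\mapsto\chi(\det M)\sgn(\det M)^{-s_\chi}$ is trivial on $\Gamma$ and equals $\chi(\fq)$ on $\cM(\fq)$. Therefore
\begin{equation}\label{twistrule}
\lambda\text{ occurs in }V_{k,m}\otimes W\iff\chi\lambda\text{ occurs in }V_{k,m+s_\chi}\otimes W\otimes(\chi\circ\det).
\end{equation}

\subsubsection{Levels}
A pair $\mu=(\mu_1,\mu_2)$ of characters modulo $\fa$ defines the character $\mat ab0d\mapsto\mu_1(a)\mu_2(d)$ of the upper triangular subgroup of $\GL_2(A/\fa)$. Let $\Ind(\mu)$ be the module of functions $\phi$ on $\GL_2(A/\fa)$ with $\phi(gb)=\mu(b)\phi(g)$ for upper triangular $b$, the action being $(\phi M)(g)=\phi(Mg)$. Put $I(\fa,\psi)=\Ind(\psi,1)$. Its elements depend only on the first column of $g$. They are the functions on primitive vectors with $\phi(xv)=\psi(x)\phi(v)$.

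An element $\bc\in H(W\otimes\Ind(\mu))$ is a family of $W$-valued cocycles $\bc_g$ with $\bc_{gb}=\mu(b)\bc_g$ and $\bc_{\gamma g}|\gamma=\bc_g$ for $\gamma\in\Gamma$. Since $\Gamma$ is transitive on $\PP^1(A/\fa)$, the map $\bc\mapsto\bc_1$ is a bijection onto the cocycles satisfying the first of the following identities, and the second gives the Hecke action:
\begin{equation}\label{shapiro}
\mu(\gamma)\,\bc_1|\gamma=\bc_1\quad(\gamma\in\Gamma_0(\fa)),\qquad\quad (t_\fq\bc)_1=\sum_M\mu(M)\,\bc_1|M .
\end{equation}
Here $M$ runs, modulo $\Gamma_0(\fa)$ on the left, over the elements of $\cM(\fq)$ which are upper triangular modulo $\fa$. One may take $\mat\fq001$ and the $\mat1\beta0\fq$ with $|\beta|<|\fq|$.

\begin{lemma}\label{model}
For $k\geq2$ there is an isomorphism $S_k^m(\fa,\psi)\cong H(V_{k,m}\otimes I(\fa,\psi))$ under which $T_\fq$ corresponds to $\fq\,t_\fq$.
\end{lemma}
\begin{proof}
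The scalar matrices show that both sides vanish unless $s_\psi\equiv2m-k\pmod{q-1}$. Assume this congruence. For $\gamma=\mat abcd\in\Gamma_0(\fa)$ we have $\psi(a)\psi(d)=(\det\gamma)^{2m-k}$. By \eqref{resequiv}, the condition $\psi(a)\Res(f)|\gamma=\Res(f)$ is then equivalent to $f|_k^m[\gamma]=\psi(d)f$. So Teitelbaum's theorem for $\Gamma(\theta\fa)$ gives the isomorphism. The Hecke operators are compared by \eqref{resequiv} and \eqref{shapiro}.
\end{proof}

\subsection{Serre weights}
Fix $\fp$, and write $\FF=A/\fp$, $Q=|\fp|=p^d$, $G=\GL_2(\FF)$ and $\iota=\iota_\fp$. Let $\cM$ act on $P_n$ by $P\mapsto P\circ\iota(M)$, and write $\det^e$ for $\iota^e\circ\det$. For $0\leq r\leq Q-1$ with base $p$ digits $r_i$, let $L(r)\subset P_r$ be the span of the products $\prod_iF_i^{p^i}$ with $F_i\in P_{r_i}$. It is an $\cM$-module, the tensor product of Frobenius twists of the $P_{r_i}$.

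The irreducible representations of $G$ over $\Ci$ are the $L(r)\otimes\det^e$, with $0\leq r\leq Q-1$ and $e$ modulo $Q-1$, and these are pairwise distinct \cite{BN}. The central character is $\iota^{r+2e}$. They are also the irreducible representations of $\GL_2(A/\fp^v)$ for $v\geq1$, because the kernel of reduction is a $p$-group. The Steinberg module $\St=L(Q-1)$ is projective and remains irreducible on $\SL_2(\FF)$. It is isomorphic to the space of functions on $\PP^1(\FF)$ with sum zero.

A \emph{Serre weight} is an irreducible representation $\sigma=\bigotimes_{\fl\mid N}\sigma_\fl$ of $\GL_2(A/N)$. If $\fa=\prod\fl^{v_\fl}$, then $I(\fa,\psi)=\bigotimes I(\fl^{v_\fl},\psi_\fl)$, with trivial factors where $v_\fl=0$. So its composition factors are Serre weights which can be found one prime at a time. Part (a) of the next lemma is known \cite{BS}.

\begin{lemma}\label{local}
Let $\tau=L(r)\otimes\det^e$ have central character $\psi$.

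(a) $\tau$ is a composition factor of $I(\fp,\psi)$ if and only if
\[ e\equiv\sum_{i\in J}(p-1-r_i)p^i\pmod{Q-1}\quad\text{for some }J\subset\{0,\dots,d-1\}. \]

(b) $\tau$ is always a composition factor of $I(\fp^2,\psi)$.
\end{lemma}
\begin{proof}
(a) The space of all functions on $\FF^2$ is the sum of the $I(\fp,\psi')$ over all $\psi'$ and of one trivial module. The trivial module also lies in $I(\fp,1)$. So it suffices to find the composition factors of this space.

Filter it by the degree in the functions $X_i=X^{p^i}$ and $Y_i=Y^{p^i}$, $0\leq i<d$. The associated graded module is $\bigotimes_i\Ci[X_i,Y_i]/(X_i^p,Y_i^p)$. For $n\leq p-1$, the part of degree $n$ of $\Ci[X,Y]/(X^p,Y^p)$ is $P_n$. The part of degree $2p-2-n$ pairs perfectly with it into the top part $\det^{p-1}$, and is therefore $P_n\otimes\det^{p-1-n}$. Taking tensor products of Frobenius twists gives (a).

(b) Write $A/\fp^2=\FF[\pi]/(\pi^2)$. Then $G$ is a subgroup of $\GL_2(A/\fp^2)$, and restriction to $G$ does not change composition factors. The stabilizer in $G$ of the line through the column $(1,\pi)$ consists of the matrices $\mat ab0a$. Such a matrix multiplies that column by $a+b\pi$, and $\psi(a+b\pi)=\psi(a)$. So the functions supported on the $G$-orbit of this line form the $G$-module
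\[ \{\phi:G\to\Ci\ :\ \phi(g\mat ab0a)=\psi(a)\phi(g)\}. \]
The $p$-group $\mat1*01$ fixes a non-zero linear form $\ell$ on $\tau$, and $v\mapsto(g\mapsto\ell(vg))$ embeds $\tau$ in this module.
\end{proof}

\subsection{The twisting theorem}

\begin{theorem}\label{existence}
Let $f\in S_k^m(\fm,\psi)$ be an eigenform, let $\chi$ be a Dirichlet character, and let $\fc=\fc(\fm,\chi)$ be as in \eqref{level}. There is a non-zero $g\in S_k^{m+s_\chi}(\fc,\psi\chi^2)$ such that
\[ T_\fq g=\chi(\fq)\lambda_\fq(f)\,g \]
for every $\fq\nmid\fc$ at which $f$ is an eigenvector.
\end{theorem}
\begin{proof}
We have $k\geq2$ by Remark \ref{weightone}. Put $\lambda(\fq)=\lambda_\fq(f)/\fq$. By Lemma \ref{model} and \eqref{twistrule}, the system $\chi\lambda$ occurs in $V_{k,m+s_\chi}\otimes\tau$ for some composition factor $\tau=\bigotimes\tau_\fp$ of $I(\fm,\psi)\otimes(\chi\circ\det)$. The central character of $\tau$ is $\psi\chi^2$.

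We check prime by prime that $\tau$ is also a composition factor of $I(\fc,\psi\chi^2)$. If $\chi_\fp=1$, the two modules have the same factor at $\fp$. If $n_\fp=2$, apply Lemma \ref{local}(b). If $n_\fp=1$, then $\tau_\fp=\chi_\fp\circ\det$ with $\chi_\fp$ extremal, and Lemma \ref{local}(a) applies with $r=0$.

Hence $\chi\lambda$ occurs in $V_{k,m+s_\chi}\otimes I(\fc,\psi\chi^2)$, and Lemma \ref{model} provides $g$.
\end{proof}

\section{Optimality of the level}

We shall test the level on eigenforms with $\lambda_\fq=\fq$. They correspond to the \emph{trivial system} $\mathbf 1$, in which every $t_\fq$ acts as $1$. The task is to show that this system has very few Serre weights.

\subsection{The degree of the Hecke operators}\label{degsec}
Consider functions from an affine space $E$ over $\FF_p$ to a $\Ci$-vector space. Such a function has \emph{degree at most $D$} if all its $(D+1)$-fold finite differences vanish. Negative degree means that it is zero. Additive maps have degree at most one, and degrees are subadditive in products.

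If $E$ is finite, this is the degree of the reduced polynomial which represents the function in $\FF_p$-coordinates. As in the Chevalley--Warning theorem,
\begin{equation}\label{CW}
\sum_{x\in E}F(x)=0\quad\text{if $F$ has degree less than $(p-1)\dim E$.}
\end{equation}
For $0\leq x_\fl\leq|\fl|-1$, and with $0^0=1$, the function $\prod_{\fl\mid N}\iota_\fl^{x_\fl}$ on $A/N$ has degree exactly $\sum\ds(x_\fl)$. The upper bound is clear. The lower bound follows from \eqref{CW}, since its product with $\prod\iota_\fl^{|\fl|-1-x_\fl}$ has non-zero sum.

An $\cM$-module $W$ \emph{has degree at most $s$} if the matrices of monic determinant act through a function $\rho:M_2(A)\to\End W$ of degree at most $s$. For example, $V_k\otimes\bigotimes_\fl L(r_\fl)$ has degree at most $k-2+\sum\ds(r_\fl)$. For $n\geq2$, let $A_n^0$ be the affine space of monic polynomials of degree $n$ with no term in $\theta^{n-1}$.

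\begin{proposition}\label{degree}
Let $W$ be an $\cM$-module of degree at most $s$. Then $a\mapsto t_a\in\End H(W)$ has degree at most $\frac12(s-\ds(q-1))$ on $A_n^0$.
\end{proposition}
\begin{proof}
Put $\nu=\ds(q-1)=(p-1)[\FF_q:\FF_p]$. By \eqref{heckeformula} it suffices to bound, for $i\geq j\geq0$ with $i+j=n$, the degree of
\[ F(a)=\sum_{M\in\cX_{i,j},\ \det M=a}\rho(M). \]
The affine space $\cX_{i,j}$ has dimension $2n$ over $\FF_q$. The coefficient of $\theta^{n-1}$ in $xw-yz$ is the sum of the subleading coefficients of $x$ and $w$. So the $M$ with $\det M\in A_n^0$ form an affine subspace $\cX^0$ of dimension $2n-1$.

The characteristic function of the diagonal in $A_n^0\times A_n^0$ has degree $(n-1)\nu$. Write it as a sum of products $\alpha(a)\beta(b)$ of monomials, with $\deg\alpha+\deg\beta\leq(n-1)\nu$. Then $F(a)$ is the sum of the terms
\[ \alpha(a)\sum_{M\in\cX^0}\beta(\det M)\rho(M). \]
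The determinant is quadratic. So by \eqref{CW} such a term vanishes unless $2\deg\beta+s\geq(2n-1)\nu$, and then $2\deg\alpha\leq s-\nu$.
\end{proof}

The estimate also controls the eigenvalues at the primes dividing $N$.

\begin{lemma}\label{bad}
Let $W$ be an $\cM$-module of degree at most $s$, and suppose that the character $\eta=\prod_{\fl\mid N}\iota_\fl^{x_\fl}$, $0\leq x_\fl<|\fl|-1$, occurs in $W$. In its eigenspace choose a common eigenvector of all $t_a$, with eigenvalues $\lambda(a)$.

(a) For $\fl\mid N$, the value $\lambda(\fl)$ is zero or a root of unity. It is zero if $x_\fl\neq0$.

(b) We have $2\sum_\fl\ds(x_\fl)<s$.
\end{lemma}
\begin{proof}
Write $N=\fl N'$ and $\eta=\eta_\fl\eta'$, and put $y=\lambda(\fl)/\eta'(\fl)$. If $a=\fl^va'$ is monic with $\fl\nmid a'$ and $a\equiv1\bmod N'$, then $\lambda(a)=y^v\eta_\fl(a')$.

Fix a large $j$, and then a large $n$. Choose $a_0\in A_n^0$ with $a_0\equiv1\bmod N'$ and $a_0\equiv\fl^j\bmod\fl^{j+1}$. The affine subspace
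\[ E=\{a_0+N'b:|b|<|\fl|^j\}\subset A_n^0 \]
maps bijectively to $A/\fl^j$. By Proposition \ref{degree} and \eqref{CW}, the sum of $\lambda$ over $E$ is zero.

We group the terms by their valuation $v$ at $\fl$. For $v\leq j-2$ each value is repeated a multiple of $|\fl|$ times. The terms with $v=j-1$ add up to $-\delta y^{j-1}$, where $\delta=1$ if $x_\fl=0$ and $\delta=0$ otherwise. The remaining term is $\lambda(a_0)=y^j$. Thus $y\in\{0,\delta\}$, which proves (a).

Put $x'_\fl=|\fl|-1$ if $x_\fl=0$ and $\lambda(\fl)=0$, and put $x'_\fl=x_\fl$ otherwise. Then $\lambda(a)=\prod\iota_\fl(a)^{x'_\fl}$ for all $a\in A_+$, since both sides are completely multiplicative and they agree at every prime. For large $n$ the space $A_n^0$ maps onto $A/N$, so $\lambda$ has degree $\sum\ds(x'_\fl)\geq\sum\ds(x_\fl)$ on it. Now Proposition \ref{degree} gives (b).
\end{proof}

\begin{corollary}\label{weighttwo}
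If $\mathbf1$ occurs in $V_2\otimes\sigma$ for a Serre weight $\sigma$ with trivial central character, then $\sigma_\fl=\St$ for some $\fl$.
\end{corollary}
\begin{proof}
Write $\sigma_\fl=L(r_\fl)\otimes\det^{-x_\fl}$ with $0\leq x_\fl<|\fl|-1$. By \eqref{twistrule}, the character $\prod\iota_\fl^{x_\fl}$ occurs in $V_2\otimes\bigotimes L(r_\fl)$. By Lemma \ref{bad}(b), there is an $\fl$ with $2\ds(x_\fl)<\ds(r_\fl)$.

Drop the index and put $Q=|\fl|$. We have $r>0$ and $r\equiv2x\pmod{Q-1}$. Suppose that $x>0$. Then either $r=2x$, or $Q\leq2x<2Q$ and $r=(2x-Q)+1$. In both cases $\ds(r)\leq\ds(2x)\leq2\ds(x)$, a contradiction. So $x=0$ and $r=Q-1$.
\end{proof}

\subsection{Changing the Serre weight}
Let $\fl\mid N$, $\iota=\iota_\fl$ and $0<r\leq|\fl|-1$. Evaluation on first columns embeds $P_r$, and hence $L(r)$, in $\Ind(\iota^r,1)$, because a non-zero element of $P_r$ cannot vanish at all $|\fl|+1$ points of $\PP^1(A/\fl)$. Put $\gamma_\beta=\mat011\beta$ and, for $\phi\in\Ind(1,\iota^r)$,
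\[ (\Theta\phi)(g)=\sum_{|\beta|<|\fl|}\phi(g\gamma_\beta^{-1}). \]
This is equivariant. The module $\Ind(1,\iota^r)$ is generated by the function $\phi_0$ supported on upper triangular matrices with $\phi_0(1)=1$. From $\mat abcd\gamma_\beta^{-1}=\mat{b-a\beta}a{d-c\beta}c$ we get $\Theta\phi_0=Y^r$. Thus $\Theta$ is a surjection
\[ \Theta:\Ind(1,\iota^r)\longrightarrow L(r). \]
Part (a) below is weight cycling. Part (b) is the familiar trace argument for newforms; compare \cite{BV}.

\begin{lemma}\label{cycle}
Let $W$ be an $\cM$-module on which the scalar matrix $\fl$ acts by a scalar $\omega\neq0$. Let $\bc\in H(W\otimes L(r))$ be an eigenvector for a system $\lambda$, and suppose that $t_\fl\bc=y\bc$.

(a) If $y=0$, then $\lambda$ occurs in $W\otimes\ker\Theta$.

(b) If $r=|\fl|-1$ and $y^2\neq\omega$, then $\lambda$ occurs in $W$.
\end{lemma}
\begin{proof}
View $\bc$ in $H(W\otimes\Ind(\iota^r,1))$, and put $\Pi=\mat01\fl0$, so that $\Pi^2=\fl$. Conjugation by $\Pi$ preserves the integral matrices which are upper triangular modulo $\fl$, and exchanges their diagonal entries. By \eqref{shapiro}, there is therefore a non-zero $\bc'\in H(W\otimes\Ind(1,\iota^r))$ with $\bc'_1=\bc_1|\Pi$, and it is an eigenvector for $\lambda$.

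The elements of $L(r)$ vanish at the zero vector, so the matrix $\mat\fl001$ does not contribute to $(t_\fl\bc)_1$. Since $\mat1\beta0\fl=\Pi\gamma_\beta$, we obtain
\[ y\bc_1=\sum_\beta\bc'_1|\gamma_\beta=\sum_\beta\bc'_{\gamma_\beta^{-1}}=(\Theta\bc')_1 . \]
If $y=0$, then $\Theta\bc'=0$, which proves (a).

For (b), summation over $\PP^1(A/\fl)$ maps $\Ind(1,1)$ to the trivial module. It sends $\bc'$ to $\bc_1|\Pi+y\bc_1\in H(W)$. If this were zero, we would have $\omega\bc_1=\bc_1|\Pi^2=y^2\bc_1$. So it is non-zero, and $\lambda$ occurs in $W$.
\end{proof}

\subsection{The Serre weights of the trivial system}

\begin{proposition}\label{weights}
Let $\fp\mid N$, $Q=|\fp|$, $\iota=\iota_\fp$, $0\leq r<Q-1$ and $k=Q+1-r$. Let $\sigma$ be a Serre weight whose central character is $\iota^r$ at $\fp$ and trivial at all other primes. If $\mathbf1$ occurs in $V_k\otimes\sigma$, then
\[ \sigma_\fp=L(r)\qquad\text{or}\qquad\sigma_\fp=L(Q-1-r)\otimes{\det}^r . \]
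\end{proposition}
\begin{proof}
Call a Serre weight \emph{admissible} if it satisfies the hypotheses on $\sigma$. Write $\sigma_\fl=L(r_\fl)\otimes\det^{-x_\fl}$ with $0\leq x_\fl<|\fl|-1$. By \eqref{twistrule}, the character $\prod\iota_\fl^{x_\fl}$ occurs in the $\cM$-module $V_k\otimes\bigotimes L(r_\fl)$. We apply Lemmas \ref{bad} and \ref{cycle} there, and then twist back.

\emph{Step 1. If $\sigma_\fl=\St$ for some $\fl\neq\fp$, then $\sigma$ stays admissible when this factor is replaced by the trivial one.}
The scalar matrix $\fl$ acts on $V_k\otimes\bigotimes_{\fl'\neq\fl}L(r_{\fl'})$ by $\fl^{k-2}$ times a root of unity, and $k>2$. The eigenvalue of $t_\fl$ has absolute value at most one by Lemma \ref{bad}(a). So Lemma \ref{cycle}(b) applies.

\emph{Step 2. For every admissible $\sigma$, the character $\mu=(\iota^r,1)$ of the diagonal torus appears in $\sigma_\fp$.}
By Step 1 we may assume that $\sigma_\fl\neq\St$ for $\fl\neq\fp$. By Lemma \ref{tree}(a), the spaces $H(V_k(\zeta)\otimes\sigma)$ for $\zeta\in\Ci$ are all identified with one space defined over $\overline\FF_q$. By \eqref{heckeformula}, the matrix entries of the $t_\fq$ on it are polynomials in $\zeta$ over $\overline\FF_q$. The $t_\fq-1$ have a common kernel exactly when all maximal minors of the matrix obtained by stacking them vanish. This holds at the transcendental value $\zeta=\theta$, hence for all $\zeta$.

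Take $\zeta=\iota(\theta)$. Then $V_k(\zeta)$ is the tensor product of $V_2$ with a representation of $\GL_2(A/\fp)$. The latter has the same Brauer character as $P_{Q-1-r}$, because a $2\times2$ matrix and its adjugate have the same eigenvalues. So $\mathbf1$ occurs in $V_2\otimes\tau\otimes\bigotimes_{\fl\neq\fp}\sigma_\fl$ for some composition factor $\tau$ of $P_{Q-1-r}\otimes\sigma_\fp$. All central characters are now trivial, and Corollary \ref{weighttwo} forces $\tau=\St$.

Since $P_{Q-1-r}\subset\Ind(\mu^{-1})$ and $\St$ is projective, $\St$ embeds in $\Ind(\mu^{-1})\otimes\sigma_\fp$. Evaluation at $g=1$ gives a non-zero map $\St\to\mu^{-1}\otimes\sigma_\fp$ of representations of the upper triangular group. Under this group $\St$ is generated by a vector fixed by the torus, the difference of the characteristic functions of $0$ and $\infty$. Its image is a non-zero vector of $\sigma_\fp$ on which the torus acts by $\mu$.

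\emph{Step 3. Conclusion.}
Put $x=x_\fp$, so that $r_\fp\equiv r+2x\pmod{Q-1}$. If $x\equiv0$ or $x\equiv-r$, then $\sigma_\fp$ is one of the two modules in the statement. Suppose that neither congruence holds. Then $r_\fp>0$ by Step 2, and $t_\fp$ has eigenvalue zero by Lemma \ref{bad}(a). By Lemma \ref{cycle}(a), some composition factor of $\ker\Theta\otimes\det^{-x}$ is the factor at $\fp$ of an admissible weight. Applying Step 2 to this weight and to $\sigma$, we find that $\mu$ appears at least twice in
\[ \Ind(1,\iota^{r_\fp})\otimes{\det}^{-x}\cong\Ind(\iota^{-x},\iota^{r+x}). \]
However, the torus has three orbits on $\PP^1(A/\fp)$. The points $0$ and $\infty$ contribute the characters $(\iota^{-x},\iota^{r+x})$ and $(\iota^{r+x},\iota^{-x})$, both different from $\mu$. The remaining orbit has the center as stabilizer, and contributes each character at most once. This is a contradiction.
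\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{optimal}
Let $\fm\in A_+$, let $\chi$ be a Dirichlet character, and let $\fp$ divide its conductor. There is a cuspidal eigenform $f$ of level $\fm$ such that the level of every twist of $f$ by $\chi$ is divisible by $\fp^{n_\fp}$, with $n_\fp$ as in \eqref{level}.
\end{theorem}
\begin{proof}
Put $Q=|\fp|$ and $\chi_\fp=\iota_\fp^e$, where $0<e<Q-1$ has base $p$ digits $e_j$. If $\fp\mid\fm$ and $\chi_\fp$ is extremal, choose $i$ with $e_i=p-1$ and put $r=p^i$. Otherwise put $r=0$. Then $r\leq e<Q-1$. Let $k=Q+1-r$ and $\psi=\iota_\fp^r$.

There is an eigenform $f\in S_k^1(\fm,\psi)$ with $\lambda_\fq=\fq$. For $r=0$, take Petrov's form of weight $Q+1$. For $r>0$, the product $E_\fp E_\psi^{(k-2)}$ from \S\ref{examples} shows that the linear form $a_1$ is non-zero on $S_k^1(\fp,\psi)$. By Lemma \ref{coeff}, the eigenvalues $\fq$ appear on a quotient of this space, hence on the space itself.

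Suppose that $f$ has a twist of level $\fa$. By Lemma \ref{model}, the system $\chi$ occurs in $V_k\otimes\tau$ for a composition factor $\tau$ of $I(\fa,\psi\chi^2)$. By \eqref{twistrule}, Proposition \ref{weights} applies to $\tau\otimes(\chi^{-1}\circ\det)$. Hence
\[ \tau_\fp=L(r)\otimes{\det}^e\qquad\text{or}\qquad\tau_\fp=L(Q-1-r)\otimes{\det}^{r+e}. \]
Neither module is trivial, so $\fp\mid\fa$.

Suppose that $\fp^2\nmid\fa$, and apply Lemma \ref{local}(a). In the first case $e=\sum_{j\in J}(p-1-r_j)p^j$ for some $J$. In the second case $r+e$ is congruent to $0$ or $r$ modulo $Q-1$, which forces $e=Q-1-r$. In both cases $e_j\in\{0,p-1-r_j\}$ for all $j$. This is impossible if $r=p^i$, because $e_i=p-1$. So $r=0$ and $\chi_\fp$ is extremal. By the choice of $r$ we then have $\fp\nmid\fm$, and so $n_\fp=1$.
\end{proof}

\section{Double cuspidality and rank one Drinfeld modules}\label{projsec}

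\subsection{Projection operators}

\begin{theorem}\label{projthm}
Let $0\neq f\in M_k^m(\fm,\psi)$. Let the conductor $\fn$ of $\chi$ be prime to $\fm$ and have $\nu\geq1$ prime factors.

(a) We have $\varpi_\chi f\neq0$.

(b) If $\varpi_\chi f$ is modular for $\Gamma_1(\fa)$, then $\fn^2\mid\fa$.

(c) If $f$ is $i$-times cuspidal for $\Gamma_1(\fm)$ with $i\geq1$, then $\varpi_\chi f$ is $(i+\nu)$-times cuspidal for $\Gamma_1(\fm\fn^2)$.
\end{theorem}
\begin{proof}
By the Chinese remainder theorem, $\varpi_\chi$ is a non-zero multiple of the product of the $\varpi_{\chi_\fp}$, taken in any order. So we may assume that $\fn=\fp$. In \eqref{varpi} we take representatives $\beta$ divisible by $\fm$.

(a) The group $\Gamma'=\Gamma(\fm)\cap\SL_2(A)$ maps onto $\SL_2(A/\fp)$. For $\gamma\in\Gamma'$, the function $f|_k[\mat100\fp\gamma]$ depends only on the point $x\in\PP^1(A/\fp)$ given by the top row of $\gamma$. Call it $F_x$. Then $F_x|_k[\gamma]=F_{x\gamma}$, and
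\[ F_{(1:\beta)}(z)=\fp^{-k}f\Big(\frac{z+\beta}\fp\Big),\qquad F_{(0:1)}(z)=\psi(\fp)f(\fp z). \]
Consider the equivariant map $\Phi(\phi)=\sum_x\phi(x)F_x$ on the space $\St$ of functions with sum zero. If it vanished, then $F_{(1:0)}=F_{(0:1)}$, that is, $f(z)=\psi(\fp)\fp^kf(\fp^2z)$. The lowest term of the $u$-expansion shows that this is impossible. As $\St$ is irreducible, $\Phi$ is injective.

Now $(\varpi_\chi f)|_k[\mat100\fp]=\Phi(\phi_\chi)$, where $\phi_\chi$ vanishes at $(1:0)$ and $(0:1)$, and $\phi_\chi(1:\beta)=\chi^{-1}(\beta)$ elsewhere. This proves (a).

(b) If $\fp^2\nmid\fa$, choose $b$ prime to $\fp$ with $\fm\mid b$ and $\fa\mid\fp b$. Then $\mat10{\fp b}1$ fixes $\varpi_\chi f$. So $\mat10b1\in\Gamma'$ fixes $\Phi(\phi_\chi)$, and hence $\phi_\chi$. But it moves $(0:1)$ to $(b:1)$, where $\phi_\chi$ does not vanish.

(c) Every cusp has a representative $x=r/s\in K$, in lowest terms with $s$ monic. Put $g_x=\mat x{-1}10$ and $\Lambda(s,\fa)=s\lcm(s,\fa)$. Then $g_x=\gamma\mat{1/s}*0s$, where $\gamma\in\SL_2(A)$ has first column $(r,s)$. So for a form $F$ on $\Gamma_1(\fa)$, the function $F|_k[g_x]$ is a power series in $u(z/\Lambda(s,\fa))$. Its order is that of $F$ at $x$, and its leading coefficient is $s^{-k}$ times that of $F|_k[\gamma]$. We have
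\[ (\varpi_\chi f)|_k[g_x]=\sum_\beta\chi^{-1}(\beta)\,f|_k[g_{x+\beta/\fp}]. \]
Write $x+\beta/\fp=r_\beta/s_\beta$ in lowest terms, and put $\Lambda=\Lambda(s,\fm\fp^2)$.

If $\fp$ divides $s$ exactly once, then $s_\beta\mid s$, so $\Lambda(s_\beta,\fm)$ divides $\Lambda/\fp$. Each summand then has order at least $|\fp|\,i\geq i+1$ in $u(z/\Lambda)$.

Otherwise $(r_\beta,s_\beta)$ equals $(r\fp+\beta s,s\fp)$ if $\fp\nmid s$, and $(r+\beta s/\fp,s)$ if $\fp^2\mid s$. In both cases $s_\beta$ is independent of $\beta$ and $\Lambda(s_\beta,\fm)=\Lambda$. The primitive vectors $(r_\beta,s_\beta)$ are congruent modulo $\fm$, so they lie in one $\Gamma'$-orbit. Hence all $f|_k[g_{x+\beta/\fp}]$ have the same order, at least $i$, and the same leading coefficient. The leading terms cancel, since $\sum_\beta\chi^{-1}(\beta)=0$.
\end{proof}

\subsection{Double cuspidality of twists}
The twists of Theorem \ref{existence} are not given by a formula, but their eigenvalues usually force double cuspidality. That a simple zero restricts the eigenvalues is known from B\"ockle's work; see \cite[Remark 17]{Gos}. We need a precise version.

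\begin{proposition}\label{single}
Let $g\in S_k^m(\fa,\psi)$ be an eigenform which is not double cuspidal for $\Gamma_1(\fa)$. Then there is a set $\Sigma$ of primes with $\lambda_\fq(g)=\fq\prod_{\fp\in\Sigma}\psi_\fp(\fq)$ for almost all $\fq$.
\end{proposition}
\begin{proof}
Let $g$ have a simple zero at the cusp $r/s$. As $\psi$ has order prime to $p$, the unipotent elements of $\Gamma_0(\fa)$ fix $g$. So the expansion at $r/s$ has period $\fa/\gcd(\fa,s^2)$, and a simple zero forces $\gcd(\fa,s^2)=\gcd(\fa,s)$. Thus $\fa=\fa_1\fa_2$ with $\fa_2\mid s$ and $\gcd(\fa_1,s)=1$, and the cusp has width $\fa_1$. Factor $\psi=\psi_1\psi_2$ accordingly.

Choose $b,d$ with $\fa_1rd-bs=1$. Consider the Atkin--Lehner matrix $\Pi=\mat rbs{\fa_1d}\mat{\fa_1}001$ and the form $g'=g|_k[\Pi]$, which has $a_1(g')\neq0$. Conjugation by $\Pi$ preserves the integral matrices that are upper triangular modulo $\fa$. It exchanges their diagonal entries modulo $\fa_1$ and fixes them modulo $\fa_2$. So $g'$ is a cusp form of level $\fa$ and character $\psi_1^{-1}\psi_2$.

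Write $T_\fq g=\fq^k\sum_M\psi(M_{11})\,g|_k[M]$, with representatives $M$ of determinant $\fq$ as in \eqref{shapiro}. Conjugating them gives $(T_\fq g)|_k[\Pi]=\psi_1(\fq)T_\fq g'$. Comparing coefficients of $u$ by Lemma \ref{coeff}, we get $\lambda_\fq(g)=\fq\,\psi_1(\fq)$.
\end{proof}

\begin{corollary}\label{minweight}
For every Dirichlet character $\chi$ there is a double cuspidal eigenform of weight two with $\lambda_\fq=\fq\,\chi(\fq)$, and there is none of smaller weight. If $\chi$ has conductor $\fn\neq1$, one can take level $\fc(\fp,\chi)$ for any $\fp\mid\fn$. This level divides $\fn^2$.
\end{corollary}
\begin{proof}
Weight one is excluded by Remark \ref{weightone}. If $\fp\mid\fn$, apply Theorem \ref{existence} to $E_\fp$. The twist has character $\chi^2$, and $\chi_\fp$ is neither $1$ nor $\chi_\fp^2$. So the twist is double cuspidal by Proposition \ref{single} and Dirichlet's theorem.

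For $\chi=1$, take $E_\theta(\theta z)$ on $\Gamma_1(\theta^3)$. As in the previous proof, a simple zero at $r/s$ requires $\theta\nmid s$ or $\theta^3\mid s$. In the first case the width is $\theta^3$, while the expansion has period $\theta^2$. In the second case the cusp is $\Gamma_0(\theta^3)$-equivalent to infinity, where the order is $q$. So there is no simple zero.
\end{proof}

\begin{remark}
Let $q$ be even. By Theorem \ref{existence} and Proposition \ref{single}, the form $h$ has a double cuspidal twist of level $\theta$ by each of the $q-2$ non-trivial characters modulo $\theta$. The double cusp forms of weight $q+1$ for $\Gamma_1(\theta)\cap\SL_2(A)$ form a space of dimension $q-2$ \cite{LM}. So these twists are a basis of it.
\end{remark}

\subsection{Characters by which one cannot twist}
By class field theory, a character of finite order $\mathrm{Gal}(K^{\mathrm{sep}}/K)\to\Ci^\times$ sends the Frobenius at almost every $\fq$ to $\xi^{\deg\fq}\chi(\fq)$, for a Dirichlet character $\chi$ and a root of unity $\xi$. So far we have treated $\xi=1$. The next result is in the spirit of \cite{Bo2}, but its proof is elementary.

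\begin{theorem}\label{converse}
Let $f$ and $g$ be eigenforms of arbitrary weights, types, levels and characters. Suppose that
\[ \lambda_\fq(g)=\xi^{\deg\fq}\chi(\fq)\,\fq^j\lambda_\fq(f)\quad\text{for almost all }\fq, \]
where $\xi\in\Ci^\times$, $j\in\mathbb Z$ and $\chi$ is a Dirichlet character. Then $\xi=1$.
\end{theorem}
\begin{proof}
By symmetry we may assume $j\geq0$. A non-zero form of positive weight is not constant, so $a_n(f)\neq0$ for some $n\geq1$. For $b\in A$ put
\[ R_f(b)=a_n(f)^{-1}\,b\sum_{i\geq1}a_i(f)\,[X^{i-1}]\,C_b(X)^{n-1}. \]
Since $b\mapsto C_b(X)$ is additive, $R_f$ has finite degree in the sense of \S\ref{degsec}. Also $R_f(1)=1$. If $N$ has enough prime factors, Lemma \ref{coeff} shows that $R_f(b)$ is the eigenvalue of $T_b$ on $f$ for all monic $b$ prime to $N$. Define $R_g$ likewise.

The functions $F_1(b)=(1+Nb)^jR_f(1+Nb)$ and $F_2(b)=R_g(1+Nb)$ on $A$ are non-zero and of finite degree. They satisfy $F_2(b)=\xi^{\deg Nb}F_1(b)$ for monic $b$. Let $D$ be the larger of their degrees. The $D$-fold differences of $F_1$ and $F_2$ in directions $b_1,\dots,b_D$ are constants $\kappa_1$ and $\kappa_2$, and we may choose the directions so that these are not both zero. Evaluating at monic $b$ of large degree gives $\kappa_2=\xi^{d}\kappa_1$ for all large $d$. Hence $\xi=1$.
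\end{proof}

\subsection{Modularity}
For $\beta\in K^\times$, let $C^{(\beta)}$ be the Drinfeld module with $C^{(\beta)}_\theta=\theta+\beta\tau$, where $\tau$ is now the $q$-th power map. Every rank one Drinfeld module over $K$ has this form. At a prime $\fq$ where $\beta$ is a unit, $C^{(\beta)}_\fq$ reduces to $\big(\frac\beta\fq\big)\tau^{\deg\fq}$, with the $(q-1)$-th power residue symbol. So the Frobenius endomorphism of the reduction is
\[ \pi_\fq=\Big(\frac\beta\fq\Big)^{-1}\fq\ \in A . \]
Following \cite{Gos,Per}, call $C^{(\beta)}$ \emph{modular} if there are a cuspidal eigenform $f$ and an integer $j$ with $\lambda_\fq(f)=\fq^j\pi_\fq$ for almost all $\fq$.

\begin{corollary}\label{modular}
The following are equivalent.

(a) $C^{(\beta)}$ is modular.

(b) $\sgn\beta=(-1)^{\deg\beta}$.

(c) Some double cuspidal eigenform of weight two has $\lambda_\fq=\pi_\fq$ for almost all $\fq$.
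\end{corollary}
\begin{proof}
By the reciprocity law \cite[Chapter 3]{Ros}, we have $\pi_\fq=\xi^{-\deg\fq}\chi(\fq)\,\fq$, where $\xi=(-1)^{\deg\beta}\sgn\beta$ and $\chi$ is a Dirichlet character. Theorem \ref{converse}, with $f=h$, shows that (a) implies (b). Corollary \ref{minweight} shows that (b) implies (c). Clearly (c) implies (a).
\end{proof}

For $q>2$, Goss' module $C^{(-\theta)}$ thus comes from a double cusp form of weight two and level $\theta^2$. For odd $q$, the module $C^{(\theta)}$ is not modular in any weight or level. In particular, the assertion about arbitrary rank one Drinfeld modules made before \cite[Corollary 2.9]{Per} requires condition (b).

\begin{thebibliography}{EGH}

\bibitem[Ar1]{Ar1} C. Armana, \emph{Coefficients of Drinfeld modular forms and Hecke operators}, J. Number Theory 131 (2011).

\bibitem[Ar2]{Ar2} C. Armana, \emph{Une base explicite de symboles modulaires sur les corps de fonctions}, J. Reine Angew. Math. 708 (2015).

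\bibitem[AS]{AS} A. Ash and G. Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. 53 (1986).

\bibitem[AL]{AL} A. O. L. Atkin and W.-C. W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978).

\bibitem[BV]{BV} A. Bandini and M. Valentino, \emph{On Drinfeld cusp forms of prime level}, arXiv:1908.09768.

\bibitem[BS]{BS} M. Bardoe and P. Sin, \emph{The permutation modules for $\GL(n+1,\FF_q)$ acting on $\PP^n(\FF_q)$ and $\FF_q^{n+1}$}, J. London Math. Soc. 61 (2000).

\bibitem[B\"o1]{Bo1} G. B\"ockle, \emph{An Eichler--Shimura isomorphism over function fields between Drinfeld modular forms and cohomology classes of crystals}, preprint, 2002.

\bibitem[B\"o2]{Bo2} G. B\"ockle, \emph{Hecke characters associated to Drinfeld modular forms}, with an appendix joint with T. Centeleghe, Compos. Math. 151 (2015).

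\bibitem[BGP]{BGP} G. B\"ockle, P. M. Gr\"af and R. Perkins, \emph{A Hecke-equivariant decomposition of spaces of Drinfeld cusp forms via representation theory, and an investigation of its subfactors}, arXiv:2103.13126.

\bibitem[BN]{BN} R. Brauer and C. Nesbitt, \emph{On the modular characters of groups}, Ann. of Math. 42 (1941).

\bibitem[Cor]{Cor} G. Cornelissen, \emph{Drinfeld modular forms of weight one}, J. Number Theory 67 (1997).

\bibitem[EGH]{EGH} M. Emerton, T. Gee and F. Herzig, \emph{Weight cycling and Serre-type conjectures for unitary groups}, Duke Math. J. 162 (2013).

\bibitem[Gek]{Gek} E.-U. Gekeler, \emph{On the coefficients of Drinfeld modular forms}, Invent. Math. 93 (1988).

\bibitem[Gos]{Gos} D. Goss, \emph{Can a Drinfeld module be modular?}, J. Ramanujan Math. Soc. 17 (2002); arXiv:math/0210388.

\bibitem[Hat]{Hat} S. Hattori, \emph{On some constancy of Hecke eigensystems for Drinfeld cuspforms of finite slope}, arXiv:2605.18016.

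\bibitem[LM]{LM} W.-C. W. Li and Y. Meemark, \emph{Hecke operators on Drinfeld cusp forms}, J. Number Theory 128 (2008).

\bibitem[Per]{Per} R. Perkins, \emph{Twisting eigensystems of Drinfeld Hecke eigenforms by characters}, arXiv:1705.04471.

\bibitem[Pet]{Pet} A. Petrov, \emph{$A$-expansions of Drinfeld modular forms}, J. Number Theory 133 (2013).

\bibitem[Ros]{Ros} M. Rosen, \emph{Number theory in function fields}, Springer, 2002.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Tei]{Tei} J. Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. 4 (1991).

\bibitem[dV]{dV} S. de Vries, \emph{The strong Ramanujan bound for Drinfeld modular forms}, arXiv:2610.14458.

\end{thebibliography}

\end{document}
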